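\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem*{remarkstar}{Remark}
\newtheorem*{definitionstar}{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ce}{\coloneqq}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\sat}{sat}

\title{Smallest Maximal Families of Given VC-dimension}
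\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family $\mF$ of subsets of $[n]$ is \emph{maximal of VC-dimension $k-1$} if it shatters no $k$-element set, but every larger family on $[n]$ does. Frankl, Kiselev, Kupavskii and Patk\'os showed that, for $k\ge 3$ and $n\ge 2k$, the smallest such family has between $2^k$ and $4^k$ members. They posed the problem of proving a lower bound $c^k$ with $c>2$. We show that no such bound holds, and that the minimum is exactly $2^k+2$ for all sufficiently large $k$ and all $n\ge Ck$, where $C$ is an absolute constant. An optimal family is obtained from a $k$-dimensional space of binary linear functions by deleting a bounded number of functions and inserting two more than were deleted.
\end{abstract}

\section{Introduction}

The VC-dimension is one of the basic parameters of a set system. A family $\mF$ \emph{shatters} a set $D$ if every subset of $D$ is the \emph{trace} $F\cap D$ of some $F\in\mF$, and the VC-dimension of $\mF$ is the largest size of a shattered set. We call $\mF$ \emph{$k$-free} if it shatters no set of size $k$. Sauer~\cite{Sauer}, Shelah~\cite{Shelah}, and Vapnik and Chervonenkis~\cite{VC} proved that the largest $k$-free family on $[n]\ce\{1,\ldots,n\}$ has $\sum_{i<k}\binom ni$ members.

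The corresponding saturation problem, in the tradition of Erd\H{o}s, Hajnal and Moon~\cite{EHM}, asks how small a \emph{maximal} $k$-free family on $[n]$ can be. Denote the minimum size by $\sat(n,k)$. Dudley~\cite{Dudley} showed that $\sat(n,2)=n+1$. Dudek, Pikhurko and Thomason~\cite{DPT} found that $\sat(n,3)=10$ for all $n\ge4$, and asked for which $k\ge 4$ the function is bounded in $n$. Frankl, Kiselev, Kupavskii and Patk\'os~\cite{FKKP} proved that it always is: for $k\ge3$ and $n\ge 2k$,
\[
2^k\le \sat(n,k)\le 4^k,
\]
and the upper bound improves to $\frac12\binom{2k}{k}$ when $k$ is odd or $k\ge14$. To our knowledge, these are the best previous bounds for general $k$. The open problem of their paper~\cite[Problem~3]{FKKP} is to show that $\sat(n,k)\ge c^k$ for some $c>2$.

In this paper we settle this problem in the negative, and find the exact value when $k$ is large.

\begin{theorem}\label{thm:main}
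There are absolute constants $k_0$ and $C$ such that $\sat(n,k)=2^k+2$ whenever $k\ge k_0$ and $n\ge Ck$.
\end{theorem}

\begin{remarkstar}
The lower bound holds for all $k\ge2$ and $n\ge k+3$. The constants that we obtain for the upper bound are very large, so we also give a short proof that $\sat(n,k)<2^{k+1}$ for all $k\ge7$ and $n\ge 2^{k+1}$.
\end{remarkstar}

Our approach has parallels in the work of Balogh, Chen, Hendrey, Lund, Luo, Tompkins and Tran~\cite{BCHLLTT} on maximal $3$-wise intersecting families. They translate maximality into a generating property, for which a balanced pair of cubes is optimal, then prove a stability theorem, and finish with a perturbation argument. Over $\bF_2$, a pair of cubes becomes a pair of complementary subspaces, and the unique way in which it generates a typical vector gives our bound $2^{k+1}$. The proof of Theorem~\ref{thm:main} has three similar steps, with linear spans as the notion of generation. The disjoint pair estimates of~\cite{BCHLLTT} are not used.

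We now describe the construction. Let $R$ be a set of $m\ce12000$ symbols, called \emph{holes}, and let $J\ce[m+2]$. A \emph{matching} is an injection $\sigma\colon R\to J$, and $\Sigma$ denotes the set of matchings. For $k\ge k_0\ce m+|\Sigma|$, let $U$ be a $k$-dimensional vector space over $\bF_2$ with basis
\[
R\ \sqcup\ \{g_\sigma:\sigma\in\Sigma\}\ \sqcup\ W .
\]
We call $g_\sigma$ the \emph{guard} of $\sigma$. A \emph{point} is a pair $x=(\varphi,\tau)\in U^*\times\bF_2^J$. We regard each $u\in U$ as the function $u(x)\ce\varphi(u)$ on the points, and write $\tau_j(x)$ for the $j$-th coordinate of $\tau$.

A point $x$ \emph{fits $\sigma$ at the hole $z$} if $\tau_{\sigma(z)}(x)=z(x)$, and it \emph{fits $\sigma$} if it does so at every hole. Let $\Omega$ be the set of points $x$ with the following properties.
\begin{itemize}
\item[(i)] If $a$ holes take the value $1$ at $x$, then exactly $a+1$ of the functions $\tau_j$ do.
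\item[(ii)] We have $g_\sigma(x)=0$ whenever $x$ fits $\sigma$.
\item[(iii)] The number $a$ satisfies $m/3\le a\le 2m/3$.
\item[(iv)] For every $j\in J$ there are a matching $\sigma$ and a hole $z$ such that $\sigma(z)=j$, the point $x$ fits $\sigma$ at precisely the holes other than $z$, and $g_\sigma(x)=1$.
\end{itemize}
Identifying sets with their indicator functions, our family consists of the $2^k+2$ functions in
\[
\mL\ce(U\sm R)\cup\{\tau_j:j\in J\},
\]
restricted to $n$ suitably chosen points of $\Omega$. On any $k$ points with independent functionals $\varphi$, the functions in $U\sm R$ miss only the traces of the holes. The guards ensure that the functions $\tau_j$ never supply all of these traces.

They may supply all but one, and this restricts the sets that can be added. A \emph{face} is a pair $\Phi=(z,\pi)$, where $z=z_\Phi$ is a hole and $\pi\colon R\sm\{z\}\to J$ is an injection. A point $x$ \emph{lies on $\Phi$} if $\tau_{\pi(y)}(x)=y(x)$ for all holes $y\ne z$. Let $X$ be an $\bF_2$-valued function on the points. A \emph{certificate} for $X$ is a choice of a non-zero vector $v_\Phi\in U$ for every face $\Phi$, such that
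\begin{equation}\label{eq:cert}
X(x)\ne z_\Phi(x)\quad\text{whenever $x\in\Omega$ lies on $\Phi$ and $v_\Phi(x)=1$.}
\end{equation}
We will see that every set that can be added to our family gives rise to a certificate.

The main step in the proof of Theorem~\ref{thm:main} is a stability theorem for functions with a certificate. For a matching $\sigma$, let $\bP_\sigma$ be the measure on the points that fit $\sigma$ and satisfy (i) and (ii), in which a point fitting exactly $f$ matchings has mass $2^{f-k-1}$. We check below that this is a probability measure.

\begin{theorem}\label{thm:stability}
If $X$ has a certificate, then there is a function $L\in U\cup\{\tau_j:j\in J\}$ such that $\bP_\sigma(X\ne L)\le 3/100$ for every matching $\sigma$.
\end{theorem}

\paragraph{Organization and notation:}
Section~\ref{sec:stability} contains the proof of Theorem~\ref{thm:stability}. In Section~\ref{sec:main} we pass from approximate to exact agreement and prove the matching lower bound, which gives Theorem~\ref{thm:main}. Section~\ref{sec:small} treats smaller values of $k$.

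We write $\spn{\cdot}$ for linear span over $\bF_2$. A basis vector \emph{occurs} in $v\in U$ if its coefficient in $v$ is $1$. The face obtained from a matching $\sigma$ by forgetting its value at $z$ is denoted by $\sigma-z$. Every matching \emph{misses} two indices of $J$. If $p$ is one of them, then $\sigma[z\to p]$ is the matching that sends $z$ to $p$ and otherwise agrees with $\sigma$. Thus, if $\sigma$ misses $p$ and $q$, the face $\sigma-z$ has exactly three \emph{extensions}: $\sigma$, $\sigma[z\to p]$ and $\sigma[z\to q]$. Throughout, $\eps\ce3/100$ and $\delta\ce1/1000$.

\section{Proof of Theorem~\ref{thm:stability}}\label{sec:stability}

\subsection{Proof Overview}

We first approximate $X$ under each measure $\bP_\sigma$ separately, and then show that the approximations agree with each other.

If $\sigma$ misses $p$ and $q$, then $\bP_\sigma$ can be sampled as follows. Give the holes and $\tau_p$ independent uniform values, and put $\tau_q=\tau_p+1$ and $\tau_{\sigma(z)}=z$ for $z\in R$. This determines which matchings are fitted. Next, toss an independent fair coin for each basis vector outside $R$. The guards of the fitted matchings receive the value $0$, and each of the other vectors receives the value of its coin. The procedure uses $k+1$ random bits and ignores one for each fitted matching, so it does produce $\bP_\sigma$. Note that $\bP_\sigma$ and $\bP_{\sigma'}$ coincide on the points that fit both $\sigma$ and $\sigma'$.

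\begin{lemma}\label{lem:omega}
For every matching $\sigma$, we have $\bP_\sigma(x\notin\Omega)\le\delta$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, (iii) fails with probability at most $9/m$. Fix values of the holes and of $\tau$ for which (iii) holds, and let $j\in J$. Choose a hole $z$ whose value differs from $\tau_j$, and send it to $j$. By (i), the holes with the same value as $\tau_j$ can be mapped bijectively onto the other indices with that value, and the remaining holes can be mapped injectively to indices with the opposite value. This gives at least $(m/3)!\ge m$ matchings that send $z$ to $j$ and are fitted at precisely the holes other than $z$. Their guards are independent fair coins. Hence the total probability of failure is at most $9/m+(m+2)2^{-m}\le\delta$.
\end{proof}

\begin{lemma}\label{lem:distance}
Let $\sigma$ be a matching that misses $p$ and $q$.
\begin{itemize}
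\item[(a)] If $f,f'\in U\cup\{\tau_p,\tau_q\}$ and $f+f'\notin\spn{g_\sigma}$, then $\bP_\sigma(f\ne f')\ge1/4$.
\item[(b)] Let $\sigma'=\sigma[z\to p]$, and let $f\in\{u,u+1\}$ for some $u\in U$. If $f\notin\spn{g_\sigma,g_{\sigma'}}$, then $\bP_\sigma(f=1\mid x\text{ fits }\sigma')\ge1/4$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), a matching $\gamma\ne\sigma$ differs from $\sigma$ at some hole $y$. Then $\tau_{\gamma(y)}$ equals $\tau_p$, $\tau_q$ or another hole, so it is independent of $y$. Thus $\gamma$ is fitted with probability at most $1/2$.

In (b), we condition on $\tau_p=z$, which leaves the holes independent and uniform. The matching $\sigma[z\to q]$ is never fitted. A matching $\gamma$ that does not extend $\sigma-z$ differs from $\sigma$ at some hole $y\ne z$, and $\tau_{\gamma(y)}$ equals $z+1$ or a hole other than $y$. Again $\gamma$ is fitted with probability at most $1/2$.

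Consider the function $f+f'$ in (a), or $f$ in (b). Suppose that it involves a basis vector outside $R$ other than $g_\sigma$ in (a), or other than $g_\sigma,g_{\sigma'}$ in (b). With probability at least $1/2$ that vector receives the value of its coin, and then the function is conditionally unbiased. If there is no such vector, the function is a non-zero affine function of independent uniform bits, so it equals $1$ with probability at least $1/2$.
\end{proof}

For the rest of this section, fix a function $X$ with a certificate $(v_\Phi)$. Since $g_\sigma$ vanishes under $\bP_\sigma$, a face $\Phi$ with $v_\Phi=g_\sigma$ gives no information about $X$ under this measure.

\begin{definitionstar}
A hole $z$ is \emph{idle for $\sigma$} if $v_{\sigma-z}=g_\sigma$. A matching is \emph{good} if at least $m/3$ holes are not idle for it, and \emph{bad} otherwise. A \emph{label} of a matching $\sigma$ that misses $p$ and $q$ is a function $L\in U\cup\{\tau_p,\tau_q\}$ with $\bP_\sigma(X\ne L)\le\eps$.
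\end{definitionstar}

The next two lemmas, proved in Sections~\ref{sec:local} and~\ref{sec:good}, show that every matching has a label.

\begin{lemma}\label{lem:local}
Let $\sigma$ be a matching that misses $p$ and $q$, and let $N$ be a set of at least $m/4$ holes that are not idle for $\sigma$. Then $\sigma$ has a label that either equals $z+v_{\sigma-z}$ for some $z\in N$, or belongs to $R\cup\{\tau_p,\tau_q\}$.
\end{lemma}

\begin{lemma}\label{lem:good}
Every matching is good.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stability} assuming Lemmas~\ref{lem:local} and~\ref{lem:good}]
Choose a label $L_\sigma$ for every matching $\sigma$. Let $H$ be the graph on $\Sigma$ in which two matchings are adjacent if they differ at exactly one hole. The matchings that miss a given index $j$ correspond to the bijections $R\cup\{*\}\to J\sm\{j\}$. They induce a connected subgraph, because the transpositions $(z\ {*})$ generate the symmetric group. Every other matching has a neighbor among them, so $H$ is connected. Also, $H$ is vertex-transitive under the permutations of $J$. Since every finite connected graph has a vertex that is not a cut vertex, $H$ has no cut vertex.

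Suppose that $\sigma$ misses $p$ and $q$, and let $\sigma'=\sigma[z\to p]$. Condition $\bP_\sigma$ on fitting $\sigma'$, an event of probability $1/2$. Then
\begin{equation}\label{eq:subst}
\tau_{\sigma(z)}=\tau_p=z\quad\text{and}\quad\tau_q=z+1,
\end{equation}
and the two labels differ with conditional probability at most $4\eps<1/4$. By Lemma~\ref{lem:distance}(b),
\begin{equation}\label{eq:adjacent}
L_\sigma+L_{\sigma'}\in\spn{g_\sigma,g_{\sigma'}}\quad\text{after the substitutions~\eqref{eq:subst}.}
\end{equation}
In particular, comparing constant terms shows that $L_\sigma=\tau_q$ if and only if $L_{\sigma'}=\tau_q$.

Assume first that one of the chosen labels is $\tau_j$. By the last observation and connectivity, $L_\sigma=\tau_j$ for every $\sigma$ that misses $j$. Now let $\sigma(z)=j$, and let $\sigma$ miss $p$ and $q$. Both $\sigma[z\to p]$ and $\sigma[z\to q]$ have chosen label $\tau_j$, so $L_\sigma$ is neither $\tau_q$ nor $\tau_p$. Hence $L_\sigma\in U$, and~\eqref{eq:adjacent} gives
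\[
L_\sigma+z\in\spn{g_\sigma,g_{\sigma[z\to p]}}\cap\spn{g_\sigma,g_{\sigma[z\to q]}}=\spn{g_\sigma}.
\]
Thus $L_\sigma=z=\tau_j$ on the support of $\bP_\sigma$, and we may take $L=\tau_j$.

Otherwise, all the chosen labels lie in $U$. By~\eqref{eq:adjacent} and the connectivity of $H$, the coefficient in $L_\sigma$ of a vector of $R\cup W$ does not depend on $\sigma$. Since $H-\gamma$ is connected, the coefficient of $g_\gamma$ in $L_\sigma$ is the same for all $\sigma\ne\gamma$. These common coefficients define $L\in U$ with $L_\sigma\in L+\spn{g_\sigma}$ for every $\sigma$. Then $L=L_\sigma$ on the support of $\bP_\sigma$, as required.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}\label{sec:local}

If one of the functions $v_{\sigma-z}$ is nearly unbiased, then it essentially determines $X$. Otherwise each of them depends on few holes, and we use many of them together.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
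Write $\bP\ce\bP_\sigma$ and $v_z\ce v_{\sigma-z}$. A point that fits $\sigma$ lies on all the faces $\sigma-z$. By~\eqref{eq:cert} and Lemma~\ref{lem:omega}, for all holes $y,z$ we have
\begin{equation}\label{eq:conflict}
\bP(v_z=1,\ X=z)\le\delta\quad\text{and}\quad \bP(y\ne z,\ v_y=v_z=1)\le\delta .
\end{equation}
The functions $(-1)^z$, for $z\in R$, are orthonormal. Bessel's inequality for $(-1)^X$ gives $\sum_z(1-2\bP(X\ne z))^2\le1$, so at most $2500$ holes satisfy $\bP(X\ne z)>0.51$. Remove them from $N$, leaving at least $500$ holes. If some $z\in N$ has $\bP(v_z=1)\ge0.49$, then
\[
\bP(X\ne z+v_z)=\bP(X\ne z)-\bP(v_z=1)+2\bP(v_z=1,\ X=z)\le0.02+2\delta\le\eps,
\]
and we are done. Using Lemma~\ref{lem:distance}(a), we may therefore assume that
\begin{equation}\label{eq:biased}
1/4\le\bP(v_z=1)<0.49\quad\text{for all $z\in N$.}
\end{equation}

For $z\in N$, let $\Gamma_z$ be the set of matchings whose guards occur in $v_z$. Let $S_z$ be the set of holes at which some member of $\Gamma_z$ differs from $\sigma$. Fitting a matching $\gamma\in\Gamma_z$ amounts to the equations
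\begin{equation}\label{eq:system}
y=\tau_{\gamma(y)}\quad\text{for the holes $y$ with $\gamma(y)\ne\sigma(y)$.}
\end{equation}
The right-hand side is $\tau_p$, $\tau_p+1$, or the hole $y'\ne y$ with $\sigma(y')=\gamma(y)$. In the last case $y'\in S_z$, as $\gamma$ is injective. Hence the holes appearing in these equations, as $\gamma$ ranges over $\Gamma_z$, are exactly those of $S_z$. No vector of $W$ and no hole outside $S_z$ occurs in $v_z$, since $v_z$ would then be unbiased. So $v_z$ is a function of $\tau_p$, the holes in $S_z$, and the coins of the guards occurring in it.

If some member of $\Gamma_z$ is not fitted, then $v_z$ is conditionally unbiased. By~\eqref{eq:biased}, the equations~\eqref{eq:system} for all $\gamma\in\Gamma_z$ must hold simultaneously with probability greater than $1/50>2^{-6}$. Hence they are spanned by at most five of them. Each equation involves at most two holes, so $|S_z|\le10$.

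Join distinct $y,z\in N$ if $y\in S_z$ or $z\in S_y$. This graph has average degree at most $20$, so by Tur\'an's theorem it has an independent set $N'$ with $|N'|\ge 500/21>23$.

At most four holes $z\in N'$ satisfy $z\notin S_z$. Indeed, for two such holes $y$ and $z$, the pair $(v_y,v_z)$ is independent of $(y,z)$, so $\bP(v_y=v_z=1)\le2\delta$ by~\eqref{eq:conflict}. For five such holes, the union of the events $\{v_z=1\}$ would have probability at least $5/4-20\delta>1$. After removing these holes, we have $|N'|\ge19$ and
\[
S_z\cap N'=\{z\}\quad\text{for all $z\in N'$.}
\]

For $z\in N'$, choose $\gamma_z\in\Gamma_z$ with $\gamma_z(z)\ne\sigma(z)$. The guard of $\gamma_z$ occurs in no $v_y$ with $y\in N'\sm\{z\}$, because $z\notin S_y$. Under $\bP$, the function $\tau_{\gamma_z(z)}$ equals some $e_z\in(R\sm N')\cup\{\tau_p,\tau_q\}$.

Condition on all the random bits except the holes $z\in N'$ and the coins of the guards $g_{\gamma_z}$. This fixes the value of every $e_z$. The event
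\[
\mE_z\ce\{z\ne e_z,\ v_z=1\}
\]
now depends only on $z$ and the coin of $g_{\gamma_z}$, so these events are conditionally independent. Each has conditional probability $1/4$, since $\gamma_z$ is not fitted when $z\ne e_z$.

If $e_y$ and $e_z$ were different members of $R\cup\{\tau_p,\tau_q\}$, their values would differ with probability at least $1/2$. The event $\{e_y\ne e_z\}\cap\mE_y\cap\mE_z$ would then have probability at least $1/32>\delta$, contrary to~\eqref{eq:conflict}. Thus all the $e_z$ are the same function $e$. On $\mE_z\cap\Omega$ we have $X=z+1=e$ by~\eqref{eq:cert}. Therefore $\bP(X\ne e)\le(3/4)^{19}+\delta\le\eps$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:good}}\label{sec:good}

An idle hole nearly determines the labels of the other two extensions of its face.

\begin{claim}\label{clm:idle}
Let $\sigma$ miss $p$ and $q$, and let $z$ be idle for $\sigma$. If $L$ is a label of $\sigma[z\to p]$, then
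\[
L=\tau_{\sigma(z)}\quad\text{or}\quad L\in z+g_\sigma+\spn{g_{\sigma[z\to p]},g_{\sigma[z\to q]}}.
\]
\end{claim}

\begin{proof}
Put $\sigma'\ce\sigma[z\to p]$ and $\sigma''\ce\sigma[z\to q]$, and work under $\bP_{\sigma'}$. A point that fits $\sigma''$ does not fit $\sigma$, so the event $\mE$ that $x$ fits $\sigma''$ and $g_\sigma(x)=1$ has probability $1/4$. Since $v_{\sigma-z}=g_\sigma$, we have $X\ne z$ on $\mE\cap\Omega$. Hence
\begin{equation}\label{eq:idle}
\bP_{\sigma'}(\mE,\ L=z)\le\eps+\delta<1/16 .
\end{equation}
This rules out $L=\tau_q$, as $\tau_q=z$ on $\mE$.

Suppose that $L\in U$ and that $w\ce L+z+g_\sigma$ is not in $\spn{g_{\sigma'},g_{\sigma''}}$. Obtain $f$ from $w$ by replacing $g_\sigma$, if it occurs, with the constant $1$. Then $f\notin\spn{g_{\sigma'},g_{\sigma''}}$, and $f$ does not depend on the coin of $g_\sigma$. On $\mE$ we have $L=z$ if and only if $f=1$. Lemma~\ref{lem:distance}(b) now gives $\bP_{\sigma'}(\mE,\ L=z)\ge1/16$, contradicting~\eqref{eq:idle}.
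\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Suppose that there are $b>0$ bad matchings. Consider the pairs $(\sigma,z)$ such that $\sigma$ is bad, $z$ is idle for $\sigma$, and another extension $\sigma'$ of $\sigma-z$ is bad. Here $z$ is not idle for $\sigma'$, and $(\sigma',z)$ determines $\sigma$ through $v_{\sigma'-z}=g_\sigma$. So there are fewer than $bm/3$ such pairs, and some bad $\sigma$ appears in fewer than $m/3$ of them.

Let this $\sigma$ miss $p$ and $q$. It has more than $2m/3$ idle holes, so we can choose two of them, $y$ and $z$, such that $\sigma[z\to p]$ and $\sigma[y\to q]$ are good. By Lemma~\ref{lem:local}, these matchings have labels $L$ and $L'$, respectively. Under $\bP_\sigma$, the event
\[
z=\tau_p,\qquad y=\tau_q,\qquad g_{\sigma[z\to q]}=g_{\sigma[y\to p]}=0
\]
has probability $1/16$. Its points fit $\sigma$, $\sigma[z\to p]$ and $\sigma[y\to q]$, so the three corresponding measures coincide on it. By Claim~\ref{clm:idle}, at these points $L=z=\tau_p$ and $L'=y=\tau_q$. Thus $X$ differs from $L$ or from $L'$ at each of them. This gives $1/16\le2\eps$, a contradiction.
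\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with the upper bound. The first claim removes the error in Theorem~\ref{thm:stability}. It shows that a certificate prescribes a value at every point of $\Omega$, and that these values form a member of $\mL$.

\begin{claim}\label{clm:exact}
Let $(v_\Phi)$ be a certificate for some function $X$. Then there is $L\in\mL$ such that every $x\in\Omega$ lies on a face $\Phi$ with $v_\Phi(x)=1$ and $z_\Phi(x)\ne L(x)$.
\end{claim}

\begin{proof}
Let $L$ be given by Theorem~\ref{thm:stability}. If $L$ equals a hole $z$ on the support of $\bP_\sigma$, then $\bP_\sigma(v_{\sigma-z}=1)\le\eps+\delta<1/4$ by~\eqref{eq:cert} and Lemma~\ref{lem:omega}. By Lemma~\ref{lem:distance}(a), we conclude that
\begin{equation}\label{eq:forced}
\text{if $L=z$ on the support of $\bP_\sigma$, then $v_{\sigma-z}=g_\sigma$.}
\end{equation}
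In particular $L\notin R$, since otherwise~\eqref{eq:forced} would apply to all three extensions of one face. So $L\in\mL$. Fix $x\in\Omega$.

Suppose that $L=\tau_j$, and take $\sigma$ and $z$ from property (iv). By~\eqref{eq:forced} we have $v_{\sigma-z}=g_\sigma$. The point $x$ lies on $\sigma-z$, and satisfies $g_\sigma(x)=1$ and $z(x)\ne\tau_j(x)$, as required.

Suppose now that $L\in U\sm R$. Then $L$ is a label of every matching. By Claim~\ref{clm:idle}, a hole that is idle for some matching is the only hole occurring in $L$, so there is at most one such hole. By (i) and (iii), the point $x$ fits more than one matching, while $L+g_\sigma\in R$ holds for at most one $\sigma$. Choose a matching $\sigma$ fitted by $x$ with $L+g_\sigma\notin R$, and let it miss $p$ and $q$.

Let $N$ be the set of holes $z$ that are not idle for $\sigma$ and satisfy $z(x)\ne L(x)$. By (iii), $|N|\ge m/3-1\ge m/4$. The label $L'$ provided by Lemma~\ref{lem:local} has $\bP_\sigma(L\ne L')\le2\eps<1/4$, so $L'\in L+\spn{g_\sigma}$ by Lemma~\ref{lem:distance}(a). By the choice of $\sigma$, it follows that $L'\notin R\cup\{\tau_p,\tau_q\}$. Hence $L'=z+v_{\sigma-z}$ for some $z\in N$. As $g_\sigma(x)=0$, we obtain $v_{\sigma-z}(x)=L(x)+z(x)=1$, and the face $\sigma-z$ is as required.
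\end{proof}

Next we choose the ground set, by a standard sampling argument. For faces $\Phi,\Psi$ and vectors $v,w\in U$, let $K(\Phi,\Psi,v,w)$ be the set of points $x\in\Omega$ that lie on both faces and satisfy $z_\Phi(x)\ne z_\Psi(x)$ and $v(x)=w(x)=1$.

\begin{claim}\label{clm:sample}
There is an absolute constant $C\ge2$ such that, for $n\ge Ck$, some sequence $x_1,\ldots,x_n\in\Omega$ meets every non-empty set $K(\Phi,\Psi,v,w)$.
\end{claim}

\begin{proof}
Changing the values of a point on $W$ affects neither membership in $\Omega$, nor the faces on which it lies, nor the values of the holes. The conditions $v(x)=w(x)=1$ are two affine equations, so each non-empty set $K(\Phi,\Psi,v,w)$ has at least $2^{|W|-2}\ge2^{-(k_0+m+4)}|\Omega|$ elements. There are at most $(m|\Sigma|)^2\,4^k$ such sets. Since $m$, $|\Sigma|$ and $k_0$ are absolute constants, a union bound shows that $n\ge Ck$ independent uniform points of $\Omega$ meet all of them with positive probability, if $C$ is large enough.
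\end{proof}

Fix such a sequence, and let $\varphi_i\in U^*$ be the first component of $x_i$. Let $\mF$ consist of the sets $\{i\in[n]:L(x_i)=1\}$ for $L\in\mL$. Then $|\mF|\le2^k+2$, so the next claim gives the upper bound.

\begin{claim}\label{clm:maximal}
The family $\mF$ is a maximal $k$-free family on $[n]$.
\end{claim}

\begin{proof}
Let $D\subseteq[n]$ have size $k$. If the functionals $\varphi_i$, for $i\in D$, are linearly dependent, then $\mF$ has at most $2^{k-1}+m+2<2^k$ traces on $D$. If they form a basis of $U^*$, then every subset of $D$ is the trace of exactly one $u\in U$. For $D$ to be shattered, the traces of the $m$ holes must then come from $m$ different functions $\tau_j$. This gives a matching $\sigma$ fitted by every $x_i$ with $i\in D$. By (ii), a basis of $U^*$ vanishes on $g_\sigma$, which is impossible. Hence $\mF$ is $k$-free.

Now let $Y\colon[n]\to\bF_2$ be such that $\mF\cup\{Y\}$ is $k$-free, and let $\Phi=(z,\pi)$ be a face. The functionals
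\[
\{\varphi_i: x_i\text{ lies on $\Phi$ and } Y(i)=z(x_i)\}
\]
do not generate $U^*$. Otherwise, let $D$ index a basis among them. On $D$, the hole $z$ agrees with $Y$ and every other hole $y$ agrees with $\tau_{\pi(y)}$, so $\mF\cup\{Y\}$ would shatter $D$. Therefore these functionals all vanish on some vector $v_\Phi\ne0$. Equivalently,
\begin{equation}\label{eq:Y}
Y(i)\ne z_\Phi(x_i)\quad\text{whenever $x_i$ lies on $\Phi$ and $v_\Phi(x_i)=1$.}
\end{equation}

By~\eqref{eq:Y}, no $x_i$ belongs to a set $K(\Phi,\Psi,v_\Phi,v_\Psi)$, so all these sets are empty by Claim~\ref{clm:sample}. This means that the requirements~\eqref{eq:cert} never conflict, and so $(v_\Phi)$ is a certificate for some function $X$. Let $L\in\mL$ be given by Claim~\ref{clm:exact}. Each $x_i$ lies on a face $\Phi$ with $v_\Phi(x_i)=1$ and $z_\Phi(x_i)\ne L(x_i)$, so~\eqref{eq:Y} yields $Y(i)=L(x_i)$. Hence $Y\in\mF$.
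\end{proof}

It remains to prove the lower bound. We extend the degree count used for $k=3$ in~\cite{DPT}, and combine it with the forest argument from Bondy's theorem~\cite{Bondy}.

\begin{proposition}\label{prop:lower}
If $k\ge2$ and $n\ge k+3$, then $\sat(n,k)\ge2^k+2$.
\end{proposition}

\begin{proof}
Let $\mF$ be any maximal $k$-free family on $[n]$. Call $(D,M)$ a \emph{gap} if $|D|=k$ and $M$ is the only subset of $D$ that is not a trace of $\mF$. By maximality, a set $Y$ lies outside $\mF$ if and only if $Y\cap D=M$ for some gap $(D,M)$. In particular a gap exists, so $|\mF|=2^k-1+e$ with $e\ge0$. Suppose for a contradiction that $e\le2$.

Let $d(i)$ be the number of members containing $i$. Taking the symmetric difference of all members with a fixed set, we may assume that $d(i)\le|\mF|/2$, and hence $d(i)\le2^{k-1}$, for every $i$. For a gap $(D,M)$, the traces on $D$, counted with multiplicity, are the subsets other than $M$ together with $e$ further traces $E_1,\ldots,E_e\ne M$. Thus
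\begin{equation}\label{eq:degree}
d(i)=2^{k-1}-|M\cap\{i\}|+|\{t:i\in E_t\}|\quad\text{for $i\in D$.}
\end{equation}
It follows that every $E_t$ is a proper subset of $M$, so $M\ne\emptyset$ if $e\ge1$. If $e=0$, then $d(i)<2^{k-1}$ for all $i$, and $M=D$. Hence no gap has $M=\emptyset$, and so $\emptyset\in\mF$.

We claim that for every $i\in[n]$, some two members of $\mF$ differ only in $i$. This is clear if $\{i\}\in\mF$. Otherwise there is a gap $(D,\{i\})$. All its sets $E_t$ are empty, so $d(i)=2^{k-1}-1\ge1$. Take $F\in\mF$ containing $i$. If $F\sm\{i\}\notin\mF$, then there is a gap $(D',M')$ with $M'=(F\sm\{i\})\cap D'$. Since $F\cap D'\ne M'$, we have $i\in D'\sm M'$, and~\eqref{eq:degree} gives $d(i)\ge2^{k-1}$, a contradiction. This proves the claim.

Fix a gap $(D,M)$, and for each $i\notin D$ join two members of $\mF$ that differ only in $i$. These $n-k$ edges form a forest, because a cycle in the hypercube uses every direction an even number of times. The trace on $D$ is constant on each component. Therefore
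\[
2^k-1\le|\mF|-(n-k)\le2^k-2,
\]
a contradiction.
\end{proof}

Claim~\ref{clm:maximal} and Proposition~\ref{prop:lower} together prove Theorem~\ref{thm:main}.

\section{The Case when $k$ is Small}\label{sec:small}

The linear analogue of the balanced pair of cubes from~\cite{BCHLLTT} determines $\sat(n,k)$ up to a factor of $2$ for every $k\ge7$ and large $n$. This is already enough to rule out a lower bound $c^k$ with $c>2$.

\begin{proposition}\label{prop:cubes}
If $k\ge7$ and $n\ge2^{k+1}$, then
\[
\sat(n,k)\le2^{k+1}-2^{\lfloor(k+1)/2\rfloor}-2^{\lceil(k+1)/2\rceil}+2 .
\]
\end{proposition}

\begin{proof}
Write $V\ce\bF_2^{k+1}=V_1\oplus V_2$, with dimensions as equal as possible. Put $A\ce V_1\sm\{0\}$ and $B\ce V_2\sm\{0\}$, so that $\alpha\ce|A|$ and $\beta\ce|B|$ are at least $15$. Let $\varphi_1,\ldots,\varphi_n$ list, with repetitions, all the functionals on $V$ that are non-zero on both $V_1$ and $V_2$. Let $\mF$ consist of the sets $\{i:\varphi_i(u)=1\}$ for $u\in V\sm(A\cup B)$. It suffices to show that $\mF$ is a maximal $k$-free family.

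A $k$-set $D$ with dependent functionals carries at most $2^{k-1}$ traces. If the functionals are independent, their common kernel is $\spn{c}$ for some $c\ne0$. The traces missing on $D$ then correspond to the cosets of $\spn c$ contained in $A\cup B$, that is, to the ways of writing $c$ as a sum of two elements of $A\cup B$. Every $c\neq 0$ is such a sum, so $\mF$ is $k$-free. Moreover, if $c=a+b$ with $a\in A$ and $b\in B$, then this is the only way, and just the common trace of $a$ and $b$ is missing.

Suppose that $\mF\cup\{Y\}$ is $k$-free. For each $c=a+b\in A+B$, the functionals $\varphi_i$ with $\varphi_i(a)=\varphi_i(b)=Y(i)$ must have rank less than $k$. So they all vanish on some $v_c\notin\spn c$, which means that
\begin{equation}\label{eq:cubes}
Y(i)\ne\varphi_i(a)\quad\text{whenever $\varphi_i(c)=0$ and $\varphi_i(v_c)=1$.}
\end{equation}
Let $\ell_c\ce\{a+v_c,b+v_c\}$. These $\alpha\beta$ pairs are distinct, since they have distinct sums, and $\ell_c$ is disjoint from $\{a,b\}$.

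Call distinct sums $c=a+b$ and $c'=a'+b'$ \emph{related} if $a=a'$, or $b=b'$, or $c'\in v_c+\spn c$, or $c\in v_{c'}+\spn{c'}$. We claim that $\ell_c$ meets $\ell_{c'}$ whenever $c$ and $c'$ are unrelated. If not, then $\spn{c,c'}$ contains none of the three vectors $a+a'$, $v_c$, $v_{c'}$, nor their sum. Hence some functional vanishes on $c$ and $c'$ and takes the value $1$ on all three vectors. It takes the value $1$ on both $a+a'$ and $b+b'$, so it is some $\varphi_i$. By~\eqref{eq:cubes}, $Y(i)$ differs from both $\varphi_i(a)$ and $\varphi_i(a')$, which is impossible.

On average, a sum is related to at most $\alpha+\beta+2$ others. Thus some $\ell_c$ meets at least $\alpha\beta-\alpha-\beta-3$ other pairs, and one of its two elements, say $r$, lies in
\[
s\ge\frac{\alpha\beta-\alpha-\beta-1}{2}\ge3(\alpha+\beta+2)
\]
of the pairs. The last inequality is equivalent to $(\alpha-7)(\beta-7)\ge62$. Let $t$ be the number of pairs avoiding $r$. Each of them meets at most two pairs containing $r$. Counting the choices of $c,c'$ with $r\in\ell_{c'}\sm\ell_c$, according to whether they are unrelated or related, we get
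\[
st\le2t+\bigl((\alpha+\beta-2)t+2t+2s\bigr)\le st/3+2s .
\]
Hence $t\le3$.

It follows that $r\notin A\cup B$, as each element of $A\cup B$ is avoided by at least $15$ pairs. Every $\varphi_i$ takes each value at least seven times on $A$ and on $B$. So we can find $a\in A$ and $b\in B$ with $\varphi_i(a)=\varphi_i(b)\ne\varphi_i(r)$ and $r\in\ell_{a+b}$. Then $\varphi_i(v_{a+b})=1$, and~\eqref{eq:cubes} gives $Y(i)=\varphi_i(r)$. Hence $Y\in\mF$.
\end{proof}

The value $\sat(n,3)=10$ from~\cite{DPT} also equals $2^k+2$. We do not know whether this formula holds, for large $n$, in the remaining range $4\le k<k_0$.

\end{document}
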